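\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Solovay functions and dyadic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bienvenu and Downey~\cite{BD} proved that a computable function~$f$ is a Solovay function exactly when $\sum_n 2^{-f(n)}$ converges to a Martin-L\"of random real. We give a simpler proof. For the harder implication, earlier proofs either invoke the Ku\v{c}era--Slaman theorem or build a cover of the sum in stages. We instead average one explicit step function over dyadic intervals.
\end{abstract}

\section{Introduction}

Although the prefix-free Kolmogorov complexity~$K$ cannot be computed, Solovay~\cite{Solovay} found a computable upper bound that agrees with it infinitely often. Computable upper bounds that do so up to an additive constant are now called Solovay functions. How can one recognize them? Bienvenu and Downey~\cite{BD} gave an answer that does not mention~$K$: they are the computable~$f$ for which $\alpha=\sum_n 2^{-f(n)}$ is finite and Martin-L\"of random (Theorem~\ref{thm:main} below).

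The harder implication goes from the randomness of~$\alpha$ to the tightness of~$f$. The proof in~\cite{BD} applies the theorem of Ku\v{c}era and Slaman~\cite{KS} and then bounds the complexity of the prefixes of~$\alpha$ by induction. H\"olzl, Kr\"aling and Merkle~\cite{HKM}, who unified the result with a theorem of Miller~\cite{Miller}, construct a test directly; their proof is reproduced in~\cite{BDMN}. Each new interval of their test starts at a partial sum or at the right end of the part already covered, and one checks that $\alpha$ does not fall into a gap. The simplest earlier proof we know, and the closest to ours, is that of Bienvenu and Shen~\cite[Theorems 11 and 13]{BS}. They first establish a criterion for non-randomness of left-c.e.\ reals, by a process in which a painter starts at each partial sum, receives paint gradually, and moves to the right, skipping what the other painters have covered. In both constructions, the position of a new interval depends on the history of the enumeration.

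Our proof needs no such process. Cut $(0,\alpha)$ into consecutive intervals of lengths $2^{-f(n)}$, and let $g$ take the value $2^{f(n)-K(n)}$ on the $n$-th one. Then $\int g\leq 1$. If $\alpha$ is random, Markov's inequality shows that the averages of~$g$ over the dyadic intervals containing~$\alpha$ are bounded. So $g$ cannot tend to infinity as we approach~$\alpha$ from the left, which says precisely that $f$ is a Solovay function.

What we believe to be new is this argument, not its tools. The bound on averages (Lemma~\ref{lem:average}) is a case of the classical martingale bound of Ville~\cite{Ville} and Schnorr~\cite{Schnorr}; we include its short proof. Averages of semicomputable functions at random points are studied in~\cite{MNZ}, and passing from a point to an interval beside it is familiar from porosity arguments~\cite{BHMN}. For other analytic approaches to random left-c.e.\ reals, see~\cite{BL} and the references in~\cite{ST}. The partition of $(0,\alpha)$ and the proof of the easier implication are taken from~\cite{BS}, except that we count the levels of a test where they reweight them. In Section~\ref{sec:rce}, which the main proof does not use, we deduce the more general theorem of~\cite{HKM}.

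\medskip

We refer to~\cite{DH} for background. A real-valued function on integers or strings is \emph{left-c.e.} if its values are limits of uniformly computable nondecreasing sequences of rationals, and \emph{right-c.e.} if its negative is left-c.e. The function~$K$ is right-c.e.\ and satisfies Kraft's inequality $\sum_n 2^{-K(n)}\leq 1$. We write $\lambda$ for Lebesgue measure and, for a binary string~$\sigma$,
$$
[\sigma]=(0.\sigma,\ 0.\sigma+2^{-|\sigma|}].
$$
A real $\alpha\in(0,1]$ is identified with its unique binary expansion having infinitely many ones, so $\sigma$ is a prefix of~$\alpha$ if and only if $\alpha\in[\sigma]$. A \emph{Martin-L\"of test} is a sequence of sets $U_c=\bigcup_{\sigma\in S_c}[\sigma]$, where the $S_c$ are uniformly c.e.\ and $\lambda(U_c)\leq 2^{-c}$. The real~$\alpha$ is \emph{Martin-L\"of random} if $\alpha\notin\bigcap_c U_c$ for every test. Randomness is unchanged by shifting the binary point, and is extended in this way to all positive reals.

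\section{Computable upper bounds and Martin-L\"of randomness}

We use two textbook facts, neither of which concerns the randomness of a sum. The first is the coding theorem of Levin and Chaitin (see~\cite[Chapter~3]{DH}).

\begin{lem}[Coding theorem]\label{lem:coding}
If $p:\N\to[0,+\infty)$ is left-c.e.\ and $\sum_n p(n)<+\infty$, then $p(n)=O(2^{-K(n)})$.
\end{lem}

\begin{lem}[Ville, Schnorr]\label{lem:average}
Let $g:(0,1]\to[0,+\infty)$ be measurable with $\int g\leq 1$, and suppose that the average $M(\sigma)=2^{|\sigma|}\int_{[\sigma]}g$ is a left-c.e.\ function of~$\sigma$. If $\alpha\in(0,1]$ is Martin-L\"of random, there is a~$c$ such that $M(\sigma)\leq 2^c$ for all prefixes~$\sigma$ of~$\alpha$.
\end{lem}

\begin{proof}
The sets $S_c=\{\sigma\mid M(\sigma)>2^c\}$ are uniformly c.e. The prefix-minimal strings of~$S_c$ split $U_c=\bigcup_{\sigma\in S_c}[\sigma]$ into disjoint intervals on which $g$ has average above~$2^c$, so $2^c\lambda(U_c)\leq\int g\leq 1$. Thus $(U_c)$ is a test, and $\alpha$ lies outside some~$U_c$.
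\end{proof}

By Lemma~\ref{lem:coding} and Kraft's inequality, a right-c.e.\ function $f:\N\to\N$ satisfies $K\leq f+O(1)$ if and only if $\sum_n 2^{-f(n)}$ is finite. Either condition may therefore be used in the following definition.

\begin{defi}[\cite{BD}]
A computable $f:\N\to\N$ is a \emph{Solovay function} if $\sum_n 2^{-f(n)}$ is finite and, for some~$c$, we have $f(n)\leq K(n)+c$ for infinitely many~$n$.
\end{defi}

\begin{thm}[Bienvenu and Downey~\cite{BD}]\label{thm:main}
For every computable $f:\N\to\N$, these two conditions are equivalent:\\
(i) $f$ is a Solovay function;\\
(ii) $\alpha=\sum_n 2^{-f(n)}$ is finite and Martin-L\"of random.
\end{thm}

\begin{proof}
Both conditions require $\alpha$ to be finite, and neither changes when a natural number is added to~$f$. We may thus assume $\alpha\leq 1$. Put
$$
s_n=\sum_{i<n}2^{-f(i)},\qquad I_n=(s_n,s_{n+1}].
$$
The intervals~$I_n$ partition $(0,\alpha)$, their endpoints are computable rationals increasing to~$\alpha$, and $\lambda(I_n)=2^{-f(n)}$.

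\medskip
\noindent $(i)\Rightarrow(ii)$. Suppose that $\alpha\in\bigcap_c U_c$ for a test $(U_c)$, and let
$$
p(n)=\sum_c\lambda(I_n\cap U_c).
$$
This function is left-c.e.\ and $\sum_n p(n)\leq\sum_c\lambda(U_c)\leq 2$, so $p(n)=O(2^{-K(n)})$ by Lemma~\ref{lem:coding}. Each~$U_c$ contains an interval $(\alpha-\delta,\alpha]$ with $\delta>0$, hence contains $I_n$ for all large~$n$. For every~$d$, we therefore have $p(n)\geq d\,2^{-f(n)}$ for all large~$n$. It follows that $f(n)-K(n)\to+\infty$, so $f$ is not a Solovay function.

\medskip
\noindent $(ii)\Rightarrow(i)$. Let $g$ be equal to $2^{f(n)-K(n)}$ on~$I_n$ and to~$0$ on $[\alpha,1]$. Then $\int g=\sum_n 2^{-K(n)}\leq 1$, and the average
$$
M(\sigma)=2^{|\sigma|}\sum_n 2^{f(n)-K(n)}\,\lambda(I_n\cap[\sigma])
$$
is left-c.e., since $f$ is computable and $K$ is right-c.e. By Lemma~\ref{lem:average}, $M$ is bounded by some~$2^c$ on the prefixes of~$\alpha$.

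Take any prefix of~$\alpha$ of the form~$\sigma1$. As $g\geq 0$, we have $M(\sigma0)\leq 2M(\sigma)\leq 2^{c+1}$, so $g(x)\leq 2^{c+1}$ for some $x\in[\sigma0]$. This point satisfies $\alpha-2^{-|\sigma|}<x<\alpha$. In particular it belongs to some~$I_n$, and for this~$n$,
$$
f(n)\leq K(n)+c+1.
$$
Since $\alpha$ has infinitely many ones, we obtain such points~$x$ arbitrarily close to~$\alpha$. Each~$I_n$ is at a positive distance from~$\alpha$, so infinitely many different~$n$ occur.
\end{proof}

\section{Solovay functions and right-c.e.\ upper bounds}\label{sec:rce}

H\"olzl, Kr\"aling and Merkle proved that the criterion remains true when $f$ is only right-c.e. This too follows from Theorem~\ref{thm:main}. As in~\cite{BS}, we split the terms of the series to make it computable; a geometric mean then compares the two series.

\begin{cor}[H\"olzl, Kr\"aling and Merkle~\cite{HKM}]\label{cor:rce}
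Let $f:\N\to\N$ be right-c.e., with $\alpha=\sum_n 2^{-f(n)}$ finite. Then $\alpha$ is Martin-L\"of random if and only if $f-K$ does not tend to~$+\infty$.
\end{cor}

\begin{proof}
Let $(n_i,j_i)_{i\in\N}$ be a computable enumeration, without repetitions, of the pairs $(n,j)$ with $j>f(n)$, and put $h(i)=j_i$. Then $h$ is computable and
$$
\sum_i 2^{-h(i)}=\sum_n\sum_{j>f(n)}2^{-j}=\alpha.
$$
By Theorem~\ref{thm:main}, it is enough to show that $h-K\to+\infty$ if and only if $f-K\to+\infty$.

Suppose that $h-K\to+\infty$. If $i$ is the index of $(n,f(n)+1)$, then $K(n)\leq K(i)+O(1)$, so $f(n)-K(n)\geq h(i)-K(i)-O(1)$. Different~$n$ give different~$i$, hence $f-K\to+\infty$.

Conversely, suppose that $f-K\to+\infty$. The function $p(i)=2^{-(j_i+K(n_i))/2}$ is left-c.e. Summing a geometric series and applying the Cauchy--Schwarz inequality, we get
$$
\sum_i p(i)=(1+\sqrt2)\sum_n 2^{-(f(n)+K(n))/2}\leq(1+\sqrt2)\sqrt{\alpha}.
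$$
Lemma~\ref{lem:coding} gives $K(i)\leq (j_i+K(n_i))/2+O(1)$, that is,
$$
h(i)-K(i)\geq\tfrac12\bigl(j_i-K(n_i)\bigr)-O(1).
$$
For each~$d$, only finitely many pairs $(n,j)$ satisfy $f(n)<j\leq K(n)+d$. The right-hand side therefore tends to~$+\infty$.
\end{proof}

We have used neither the existence of Solovay functions nor the randomness of Chaitin's $\Omega=\sum_n 2^{-K(n)}$. Both follow on taking $f=K$: Corollary~\ref{cor:rce} shows that $\Omega$ is random, and the function~$h$ in its proof is then a Solovay function.

\end{document}
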